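\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Resonant trapping from a slow matter-wave soliton: a proof and a scaling law for the trapped atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a slow bright soliton deposits atoms in a quantum well when its chemical potential is close to the energy of a bound state. Starting from the Gross-Pitaevskii equation, and with all errors controlled, we show that the trapped atom number follows a scaling law in the detuning and the velocity. The well enters through a single shape parameter. We derive explicit lower bounds on one side of the resonance and an upper bound on the other. For a delta well the trapped number exceeds that of the stationary state with the soliton's chemical potential by more than 25\% in the scaling limit. This accounts, near threshold, for an excess that Ernst and Brand found numerically and left unexplained. The results also hold for every level of a rectangular well, so that solitons can probe deeply bound states as well as the least strongly bound one.
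\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A single atom that approaches a static potential well from far away cannot stay there, because its energy is positive while those of the bound states are negative. An atom in a bright soliton is in a different position. It is already bound to the other atoms, and the chemical potential of the soliton can be tuned to match a level of the well. Atoms may then tunnel from the soliton into the well.

Goodman, Holmes, and Weinstein \cite{GHW} proposed this resonance as the mechanism of trapping by a delta well. They studied it with simulations and with a collective coordinate model that built on Ref.~\cite{FPM}. Ernst and Brand \cite{EB} developed it into a method for measuring bound-state energies. In their simulations the trapped atom number roughly follows the number $N_S$ in the stationary state that has the chemical potential of the incident soliton. It is, however, systematically about 20\% larger, for which they had no explanation. They also expected that only the least strongly bound level of a well could be detected. Related work has addressed quantum reflection of solitons \cite{LB} and the excitation of trapped modes with several nodes \cite{AA}. Both reflection and trapping by a narrow well have been seen in an experiment \cite{Marchant}.

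The theory of resonant trapping has so far rested on simulations and on variational models whose error is unknown. Rigorous results for the wave equation concern other regimes: fast solitons \cite{HMZ,DH,HM}, weak or slowly varying potentials \cite{HZ,FGJS}, and, recently, the reflection of slow solitons from graph vertices and repulsive potentials \cite{CN}. For kinks, energy transfer to a defect mode has been treated rigorously within a finite-dimensional model \cite{GGS}. We are not aware of a proof that resonant trapping occurs in the Gross-Pitaevskii (GP) equation, or of a lower bound on the number of atoms that it traps.

Here we give both, for a well of fixed strength and a slow soliton near resonance. In this limit the soliton turns around many widths away from the well and interacts with it only through its tail. Two things have to be shown: that a model with two degrees of freedom becomes exact, and that in this model the soliton does not take the atoms back when it leaves.

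In Sec.~\ref{sec:model} we define the problem, and in Sec.~\ref{sec:results} we state the results. The collective coordinate equations and their error bounds are derived in Sec.~\ref{sec:cc}. Section~\ref{sec:trap} analyzes these equations and completes the proof. Section~\ref{sec:probe} applies the results to the measurement of energy levels.

\section{\label{sec:model}Theoretical model}

We use the dimensionless GP equation of Ref.~\cite{EB},
\begin{equation}
i\psi_t=H\psi-|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V(x).
\label{eq:GP}
\end{equation}
The potential is either a bounded real function that vanishes for $|x|>a$, or the delta well $-V_0\delta(x)$. Solutions in the Sobolev space $H^1$ exist for all times \cite{GHW,Caz}. They conserve the scaled atom number $N=\int|\psi|^2dx$ and the energy
\begin{equation}
E=\int\left(\tfrac12|\psi_x|^2+V|\psi|^2-\tfrac12|\psi|^4\right)dx .
\end{equation}
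We write $\|\cdot\|$ for the $H^1$ norm and $(\chi_1,\chi_2)=\re\int\chi_1^*\chi_2\,dx$.

Let $E_b=-\kappa^2/2$ be any bound-state energy of $H$, with real normalized eigenfunction $\varphi$. We define the shape parameter
\begin{equation}
\gamma=\frac12+\frac1\kappa\int\varphi^4dx
\label{eq:gamma}
\end{equation}
and assume that $\gamma\le1$. The delta well has $\gamma=1$. In Sec.~\ref{sec:probe} we show that $\gamma\le1$ for the ground state of any well with $V\le0$ and for all levels of a rectangular well. Until then we choose the unit of length so that $\kappa=1$. We fix the sign of $\varphi$ by $\varphi=-ce^{-x}$ to the right of the well, with $c>0$.

A soliton with amplitude $A$, position $X$ and velocity $p$ has the profile
\begin{equation}
S=A\sech[A(x-X)]\,e^{ip(x-X)} .
\end{equation}
The initial state is such a soliton with $A=A_0$, $X=X_0>0$ and $p=-v<0$. Its chemical potential is $\mu_i=-A_0^2/2$, and the detuning is
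\begin{equation}
\Delta=E_b-\mu_i .
\end{equation}
We study the limit $v\to0$ at an arbitrary fixed ratio $\Delta/v$, and write
\begin{equation}
\ell=\ln(1/v),\qquad X_0=\tfrac32\ell+L .
\end{equation}
The soliton will turn around at $X=\frac32\ell+O(1)$, at a time given by $vt=L+O(1)$. We therefore count as trapped the atoms within half of this distance,
\begin{equation}
N_L(t)=\int_{|x|<3\ell/4}|\psi(x,t)|^2dx .
\end{equation}

\section{\label{sec:results}Scattering of a slow soliton near resonance}

Our main result is the following. There is a constant $c_0>0$, depending on the well, the level and $\Delta/v$, such that in the limit
\begin{equation}
v\to0,\quad L\to\infty,\quad vt-L\to\infty,\quad vt\le c_0\ell
\label{eq:limit}
\end{equation}
the solution of Eq.~(\ref{eq:GP}) consists of a reflected soliton and a population of the chosen level,
\begin{equation}
\|\psi(t)-e^{i\theta}(S+b\varphi)\|\le v^{5/4}.
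\label{eq:main1}
\end{equation}
The conditions on $L$ and $vt-L$ say that the soliton starts outside the interaction region and has left it again. The trapped number and the final velocity are
\begin{equation}
N_L=F(\Delta,v)+o(v),\qquad p=v_f+o(v),
\label{eq:main2}
\end{equation}
where $v_f=(v^2-\Delta F+\gamma F^2/2)^{1/2}$. The function $F$ depends on the well only through $\gamma$, and it obeys the scaling law $F(\Delta,v)=vF(\Delta/v,1)$. For all $\Delta\ge0$ it satisfies
\begin{equation}
F(\Delta,v)>\max\left\{\frac{5\Delta}{2\gamma},\ \frac{2v}{3\sqrt\gamma}\right\}.
\label{eq:lower}
\end{equation}
On the other side of the resonance there is a numerical constant $C_1$ such that
\begin{equation}
F(\Delta,v)\le C_1\frac{v^4}{|\Delta|^3}\qquad\text{for }\Delta\le-C_1v .
\label{eq:upper}
\end{equation}

Trapping thus occurs for every $\Delta\ge0$. It does not rely on radiation in this regime. By Eq.~(\ref{eq:main1}) the number of radiated atoms is at most $v^{5/2}$, whereas the trapped number is of order $v$. The energy released goes into the motion of the soliton, which leaves faster than it came.

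For the delta well, $V_0=\kappa=1$ and $N_S=2(A_0-1)=2\Delta+O(v^2)$ \cite{GHW,EB}. For $\Delta>0$, Eq.~(\ref{eq:lower}) then gives
\begin{equation}
\lim\frac{N_L}{N_S}>\frac54 .
\label{eq:excess}
\end{equation}
At exact resonance the stationary state is empty, but $\lim N_L/v>2/3$.

\section{\label{sec:cc}Collective coordinate equations}

In this section we show that the GP dynamics follows the equations
\begin{equation}
\dot y=-py,\quad \dot p=y\re b,\quad i\dot b=(\Delta-\gamma n)b+y,
\label{eq:ode}
\end{equation}
where $y=2ce^{-X}$ and $n=|b|^2$. They conserve
\begin{equation}
h=p^2+\Delta n-\tfrac12\gamma n^2+2y\re b .
\label{eq:h}
\end{equation}
For the delta well they agree with the leading order, near threshold, of the variational model of Ref.~\cite{GHW}. To control their error we use the modulation and energy method of Refs.~\cite{Weinstein,FGJS,HZ}, which was applied to two solitons interacting through their tails in Ref.~\cite{HL}.

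In the scaled variables $y/v^{3/2}$, $p/v$, $b/v^{1/2}$ and $\tau=vt$, Eqs.~(\ref{eq:ode}) and their initial values $(2ce^{-L},-1,0)$ depend only on $\gamma$, $\Delta/v$ and $ce^{-L}$. We verify at the end of Sec.~\ref{sec:trap} that this scaled solution is bounded for $\tau\ge0$, uniformly for large $L$.

We write
\begin{equation}
\psi=e^{i\theta}(U+r),\qquad U=S+b\varphi,
\end{equation}
and fix $A,X,p,\theta$ and the complex amplitude $b$ by $\int\varphi r\,dx=0$ and
\begin{equation}
(r,\xi)=0,\qquad \xi\in\{S,\ (x-X)S,\ iS_x,\ i\partial_AS\}.
\label{eq:orth}
\end{equation}
For large $X$ and small $r$ these conditions nearly decouple into the standard ones for a free soliton \cite{Weinstein,HZ} and a projection on $\varphi$. The implicit function theorem thus gives parameters that are differentiable in time. Initially $b=0$ and $r=0$.

Let $L\le\ell$. We work on the largest time interval within $\tau\le\ell$ on which
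\begin{equation}
\begin{gathered}
|A-1|,\ |p|,\ n\le C_0v,\qquad y\le C_0v^{3/2},\\
X\le C_0\ell,\qquad \|r\|\le v .
\end{gathered}
\label{eq:boot}
\end{equation}
Here $C_0$ is large compared with the bound on the scaled solution of Eqs.~(\ref{eq:ode}). Constants below may depend on $C_0$, but not on $v$, $L$ or $t$. Since $|A-1|X\to0$, we have $e^{-AX}=O(v^{3/2})$. All overlap integrals are estimated from this and from $|\varphi|\le Ce^{-|x|}$.

\emph{Equations for the parameters.} Let $W(\chi)=|\chi|^2\chi$, with derivative $W'(S)r=2|S|^2r+S^2r^*$, and let $\omega=(A^2+p^2)/2$. The soliton obeys
\begin{equation}
-\tfrac12S_{xx}+\omega S+ipS_x-W(S)=0 .
\label{eq:S}
\end{equation}
Equation~(\ref{eq:GP}) is therefore equivalent to
\begin{equation}
ir_t=(H+\dot\theta)r-[W(U+r)-W(U)]+M+m_b\varphi+R,
\label{eq:r}
\end{equation}
where
\begin{align}
M&=(\dot\theta-\omega)S+i(\dot X-p)S_x\nonumber\\
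&\quad-i\dot A\,\partial_AS+\dot p\,(x-X)S,\nonumber\\
m_b&=(\dot\theta-\tfrac12)b-i\dot b,\nonumber\\
R&=VS-[W(U)-W(S)] .
\end{align}
We collect the coefficients in $M$ into the vector $m=(\dot\theta-\omega,\dot X-p,\dot A,\dot p)$.

Differentiating Eq.~(\ref{eq:orth}) gives $(ir_t,T)+(r,\xi_t)=0$ with $T=i\xi$. Consider the symmetric operator
$\mathcal L=-\frac12\partial_x^2+\omega+ip\partial_x-W'(S)$.
By Eq.~(\ref{eq:S}) it annihilates $iS$ and $S_x$. It maps $\partial_AS$ to $-AS$, and $i(x-X)S$ to $-pS-iS_x$. Hence $(\mathcal Lr,T)=0$. Furthermore, the term $(-ipr_x,T)$ combines with the term $\dot X(r_x,\xi)$ in $(r,\xi_t)$ to give $(\dot X-p)(r_x,\xi)$. It follows that
\begin{multline}
\big([H+\dot\theta-W'(S)]r,T\big)+(r,\xi_t)\\
=(Vr,T)+O(|m|\,\|r\|).
\end{multline}
The remaining terms obey
\begin{align*}
&(Vr,T)=O(\ell v^{3/2}\|r\|),\qquad (VS,T)=O(\ell v^3),\\
&\big(W(U+r)-W(U)-W'(S)r,T\big)=O(v^2\|r\|+\|r\|^2),\\
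&\big(W(U)-W(S)-W'(S)b\varphi,T\big)=O(\ell v^3),
\end{align*}
and $\int\varphi T\,dx=O(\ell^2v^{3/2})$. We obtain
\begin{multline}
(M,T)=\big(W'(S)b\varphi,T\big)\\
+O\big(\|r\|^2+\ell^2v^3+|m|\,\|r\|+\ell^2v^{3/2}|m_b|\big).
\label{eq:mod}
\end{multline}
The first term on the right is $O(v^2)$. For the linear combinations $T=iS$, $i(x-X)S$, $S_x-ipS$ and $\partial_AS$, the left side equals $-\dot A$, $-A(\dot X-p)$, $-A\dot p$ and $\dot\theta-\omega-p(\dot X-p)$, respectively.

Projecting Eq.~(\ref{eq:r}) on $\varphi$ gives
\begin{equation}
m_b+\int\varphi R\,dx=O\big(v\|r\|+\ell^2v^{3/2}|m|\big).
\label{eq:mb}
\end{equation}
From $\int e^{-s}\sech^3s\,ds=2$ we find
\begin{equation}
\int\varphi W(S)\,dx=-y+O(v^{5/2}).
\label{eq:overlap}
\end{equation}
Using $V\varphi=\frac12(\varphi''-\varphi)$, integrating by parts and inserting Eq.~(\ref{eq:S}) then gives $\int\varphi VS\,dx=y+O(\ell v^{5/2})$. Therefore
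\begin{equation}
\int\varphi R\,dx=y-(\gamma-\tfrac12)nb+O(\ell v^{5/2}).
\end{equation}
Equations~(\ref{eq:mod}) and (\ref{eq:mb}) now imply $m=O(v^2)$ and $m_b=O(v^{3/2})$.

For $T=S_x-ipS$, the first term on the right of Eq.~(\ref{eq:mod}) is, up to $O(v^3)$,
\[
-\tfrac32\,y\re b\int e^{-s}\sech^2s\,(\sech s)'\,ds=-y\re b .
\]
Conservation of $N$ gives
\begin{equation}
A-1=\Delta-n/2+O(\ell v^2),
\label{eq:A}
\end{equation}
and $\dot\theta-\frac12=A-1+O(v^2)$. Altogether,
\begin{align}
\dot y&=-py+O(v^{7/2}),\nonumber\\
\dot p&=y\re b+O(\|r\|^2+\ell^2v^3),\label{eq:odeerr}\\
i\dot b&=(\Delta-\gamma n)b+y+O(v\|r\|+\ell v^{5/2}).\nonumber
\end{align}
In particular $h(0)=v^2$ and
\begin{equation}
|\dot h|\le Cv\,(\|r\|^2+\ell^2v^3).
\label{eq:hdot}
\end{equation}

\emph{Bound on the remainder.} We expand the conserved quantity $\mathcal E=E+N/2$. Using $(H+\frac12)\varphi=0$ and Eqs.~(\ref{eq:overlap}) and (\ref{eq:A}),
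\begin{align}
\mathcal E[U]&=A-\tfrac13A^3+p^2+2y\re b-\tfrac12(\gamma-\tfrac12)n^2+O(v^3)\nonumber\\
&=\tfrac23-\Delta^2+h+O(\ell v^3).
\end{align}
The term of $\mathcal E[U+r]$ linear in $r$ is $2\big((\frac12-\omega)S-ipS_x+R,r\big)$. By Eq.~(\ref{eq:orth}) it reduces to $2(R,r)=O(v^{3/2}\|r\|)$. The higher terms are $Q(r)+O(v^{1/2}\|r\|^2)$, where
$Q(r)=\big([H+\frac12-W'(S)]r,r\big)$. Conservation of $\mathcal E$ thus yields
\begin{equation}
Q(r)\le|h-v^2|+C\big(\ell v^3+v^{3/2}\|r\|+v^{1/2}\|r\|^2\big).
\label{eq:Qup}
\end{equation}

For a lower bound we use a known property of the free soliton \cite{Weinstein,HZ}: if $V=0$, $A=1$ and $p=0$, then $Q(r)\ge\|r\|^2/C$ for all $r$ obeying Eq.~(\ref{eq:orth}). Take a partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $x<2X/3$, $\chi_2$ supported in $x>X/3$, and derivatives of order $1/X$. Up to $o(\|r\|^2)$, $Q(r)$ is the sum of the form of $H+\frac12$ evaluated on $\chi_1r$ and the free-soliton form evaluated on $\chi_2r$. Each piece satisfies its orthogonality conditions up to $o(\|r\|)$. The spectral theorem for $H$ then gives
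\begin{equation}
\|r\|^2\le CQ(r)+C\sum_\nu\left|\int\varphi_\nu r\,dx\right|^2 .
\label{eq:Qlow}
\end{equation}
The sum runs over the finitely many levels $E_\nu<E_b$, with eigenfunctions $\varphi_\nu$.

These deeper levels are off resonance. Since $\varphi_\nu$ decays faster than $\varphi$, the amplitude $B_\nu=\int\varphi_\nu\psi\,dx$ differs from $e^{i\theta}\int\varphi_\nu r\,dx$ by $O(v^{3/2})$. It obeys
\[
i\dot B_\nu=E_\nu B_\nu-e^{it/2}d_\nu+O(v\|r\|),
\]
where $d_\nu=e^{i(\theta-t/2)}\int\varphi_\nu W(U)\,dx$. The estimates above give $d_\nu=O(v^{3/2})$ and $\dot d_\nu=O(v^{5/2})$. As $E_\nu\neq-\frac12$, one integration by parts in time leads to
\begin{equation}
|B_\nu|\le Cv^{3/2}(1+\tau)+C\int_0^\tau\|r\|\,d\tau' .
\label{eq:Bnu}
\end{equation}

Equations~(\ref{eq:hdot}) and (\ref{eq:Qup})--(\ref{eq:Bnu}) combine to $\|r\|^2\le CZ$, with
\[
Z=\ell^2v^3(1+\tau)^2+\int_0^\tau\|r\|^2d\tau'+\left(\int_0^\tau\|r\|\,d\tau'\right)^2 .
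\]
This implies $dZ/d\tau\le CZ$, and hence
\begin{equation}
\|r\|\le C\ell v^{3/2}e^{C\tau}.
\end{equation}
In the scaled variables, all errors in Eqs.~(\ref{eq:odeerr}) are now $O(\ell^2ve^{C\tau})$. By Gronwall's inequality so is the difference between the scaled parameters and the scaled solution of Eqs.~(\ref{eq:ode}), with a larger $C$.

We choose $c_0\le1$ so small that, for $\tau\le c_0\ell$ and small $v$, this difference is below $v^{1/2}$ and $\|r\|\le v^{5/4}$. Then none of the bounds (\ref{eq:boot}) is reached, and the estimates hold for all $\tau\le c_0\ell$. This gives Eq.~(\ref{eq:main1}). The soliton has only $O(v^{3/2})$ atoms in the region $|x|<3\ell/4$, so that $N_L=n+o(v)$.

\section{\label{sec:trap}The trapping process}

The point $y=b=0$, $p=-v$ is an equilibrium of Eqs.~(\ref{eq:ode}) with eigenvalues $v$, $0$ and $\pm i\Delta$. Its unstable manifold is one-dimensional, and we call the branch with $y>0$ the scattering solution. It has $h=v^2$. As $t\to-\infty$,
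\begin{equation}
y\propto e^{vt},\qquad b\simeq\frac{y}{iv-\Delta},\qquad p=-v+O(y^2).
\label{eq:incoming}
\end{equation}
We will show that $p$ eventually stays above a positive constant. Then $y$ decays exponentially, and since $|d|b|/dt|\le y$, both $n$ and $p$ converge. We define $F=n(+\infty)$. The scaling law for $F$ follows from that of Eqs.~(\ref{eq:ode}), and the value of $v_f$ from $h=v^2$.

Energy conservation alone allows $F=0$. To see that the dynamics matters, consider $u=y+(\Delta+ip-n/2)b$. Equations~(\ref{eq:ode}) give $i\dot p-\dot n/2=iyb^*$, and therefore
\begin{equation}
i\dot u=(\Delta-\gamma n)u+(\gamma-\tfrac32)\,ny .
\label{eq:u}
\end{equation}
For $\gamma=3/2$ we have $u\equiv0$, so that a departing soliton leaves no atoms behind. This is the value of $\gamma$ for the bound state on a half-line with a Robin boundary condition, where the GP equation is integrable \cite{DP}. We now show that for $\gamma\le1$ and $\Delta\ge0$ the atoms are never all returned.

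\emph{Exact identities.} We multiply $p,v,b,y$ by $\sqrt\gamma$ and divide $t$ by $\sqrt\gamma$. We keep the same letters until Eq.~(\ref{eq:lower}) is proved; it now reads $n(+\infty)>\max\{5\Delta/2,2v/3\}$. Only the last of Eqs.~(\ref{eq:ode}) changes, to $i\dot b=\sqrt\gamma\,[(\Delta-n)b+y]$. With $b=\rho e^{-i\alpha}$ and $n=\rho^2$ this is
\begin{equation}
\dot\rho=\sqrt\gamma\,y\sin\alpha,\quad
\dot\alpha=\sqrt\gamma\Big(\Delta-n+\frac{y\cos\alpha}{\rho}\Big).
\end{equation}
Let $z=p^2-v^2$. Energy conservation expresses the force $f=\dot p=y\rho\cos\alpha$ as
\begin{equation}
f=\tfrac12\left(-z-\Delta n+\tfrac12n^2\right).
\label{eq:f}
\end{equation}
We set $\sigma=1-2\gamma/3$, which lies in $[\frac13,\frac23)$, and introduce
\begin{align}
j&=\dot\rho+p\rho,\nonumber\\
q&=\frac{\rho^3}{3}-\Delta\rho-y\cos\alpha=\frac{z-\Delta n+n^2/6}{2\rho},\nonumber\\
G&=\sigma\rho-\gamma q/n .
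\end{align}
Both $q$ and $G$ are functions of $(p,\rho)$. From
$\ddot\rho=-p\dot\rho+\gamma(f/\rho)(\Delta-n+f/n)$
and the first expression for $q$ we obtain
\begin{equation}
\frac{dj}{dt}=Gf,\qquad \frac{dq}{dt}=\frac{jf}{n}.
\label{eq:jq}
\end{equation}
Thus $j=\int G\,dp$ along the trajectory in the $(p,\rho)$ plane. It vanishes before the collision and equals $p\rho$ afterwards, so it measures what is trapped. We will bound it using
\begin{align}
\partial_\rho G&=1-\gamma+\gamma\left(\frac{\Delta}{n}+\frac{3q}{\rho^3}\right)\nonumber\\
&=1-\gamma+\gamma\,\frac{n^2-2\Delta n+6z}{4n^2}.
\label{eq:dG}
\end{align}
In particular, $\partial_\rho G\ge0$ and $G\le\sigma\rho$ wherever $q\ge0$.

\emph{Approach.} Consider the initial time interval on which $p<0$ and $\dot\rho>0$. Equations~(\ref{eq:jq}) give
\[
\frac{d}{dt}\left[(nG)^2+\gamma j^2\right]=2\sigma nG\,\frac{d\rho^3}{dt}.
\]
Hence $[(nG)^2+\gamma j^2]^{1/2}\le\sigma\rho^3$, which implies $q\ge0$. The curve $q=0$ is $|p|=w(\rho)$, where
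\begin{equation}
w(\rho)=\left(v^2+\Delta\rho^2-\rho^4/6\right)^{1/2}.
\end{equation}
Let $\rho_m$ be the positive zero of $w$, and set $w=0$ for $\rho>\rho_m$. We have shown that $p\le-w(\rho)$. In this region define
\[
\Psi(p,\rho)=\sigma\int_0^\rho w\,d\rho'-\sigma\rho w(\rho)-\int_p^{-w(\rho)}G(p',\rho)\,dp' .
\]
Then $\partial_p\Psi=G$. Since $G=\sigma\rho$ on $q=0$, the terms with $w'$ cancel in the other derivative, and $\partial_\rho\Psi=-\int_p^{-w}\partial_\rho G\,dp'\le0$. Therefore $j-\Psi$ is nondecreasing. It tends to zero as $t\to-\infty$, where $p+w=O(n)$ and $G=O(1/\rho)$. Thus $j\ge\Psi$, and $G\le\sigma\rho$ gives
\begin{equation}
\dot\rho=j+|p|\rho\ \ge\ (1-\sigma)|p|\rho+\sigma\int_0^\rho w\,d\rho' .
\label{eq:growth}
\end{equation}
So $\dot\rho$ cannot vanish while $p\le0$.

The soliton must turn around. Indeed, $\eta=\ln y$ increases while $p<0$. By Eq.~(\ref{eq:growth}), $d\ln n/d\eta\ge2/3$, and by Eq.~(\ref{eq:f}),
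\[
\frac{d}{d\eta}\left(ze^{-\eta}\right)=\left(\Delta n-\tfrac12n^2\right)e^{-\eta}.
\]
If $\eta$ grew without bound, the right side would tend to $-\infty$, contradicting $z\ge-v^2$. Hence $y$ and $z$ stay bounded, and there is no blow-up in finite time. If $p$ stayed negative forever, Eq.~(\ref{eq:growth}) would give $\rho\to\infty$ and so $f\to\infty$, again a contradiction. At the turning point $p=0$ we therefore have
\begin{equation}
\rho\ge\rho_m,\qquad j\ge\sigma\int_0^{\rho_m}w\,d\rho>0 .
\end{equation}

\emph{Recoil.} Let $p_*=(v^2+3\Delta^2/2)^{1/2}$, so that
\begin{align*}
2\rho q&=(n-3\Delta)^2/6-(p_*^2-p^2),\\
4f&=2(p_*^2-p^2)+(n-3\Delta)(n+\Delta).
\end{align*}
The upper branch of the curve $q=0$ is
$\rho_u(p)^2=3\Delta+[6(p_*^2-p^2)]^{1/2}$, with $\rho_u(0)=\rho_m$.
As long as $0\le p<p_*$ and $\rho\ge\rho_u$, we have $f>0$ and $G\ge G(p,\rho_u)=\sigma\rho_u$. By Eqs.~(\ref{eq:jq}), $j$ and $q$ then increase. The trajectory thus stays above the branch. Moreover, $(n-3\Delta)^2\ge12\rho q$ keeps $n-3\Delta$, and with it $f$, bounded away from zero. Consequently $p$ rises to $p_*$ in finite time, with $n>3\Delta$ and
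\begin{equation}
j\ge\sigma\left[\int_0^{\rho_m}w\,d\rho+\int_0^p\rho_u\,dp'\right].
\label{eq:jrecoil}
\end{equation}

At $p=v$, each integral is at least as large as for $\Delta=0$. There both equal $6^{1/4}v^{3/2}\int_0^1(1-s^4)^{1/2}ds$, and this beta integral is $0.874\ldots$. Hence
\begin{equation}
j>0.91\,v^{3/2}\qquad\text{at }p=v .
\label{eq:jv}
\end{equation}
At $p=p_*$, the bracket in Eq.~(\ref{eq:jrecoil}) equals
\[
\Sigma=\int_0^{\rho_m}w\,d\rho+\int_{\sqrt{3\Delta}}^{\rho_m}w\,d\rho+\sqrt{3\Delta}\,p_* .
\]
We lower the upper limits to $\sqrt{6\Delta}$. There $w$ is the length of the vector $(v,\rho\sqrt{\Delta-\rho^2/6})$, and $p_*$ is that of $(v,\sqrt{3/2}\,\Delta)$. The triangle inequality gives $\Sigma^2\ge24\Delta v^2+(2+2\sqrt2)^2\Delta^3$, so that
\begin{equation}
(\Sigma/3)^2\ge\tfrac83\Delta v^2+2.59\,\Delta^3 .
\label{eq:Sigma}
\end{equation}

\emph{Escape.} From now on the force may change sign, and we have to exclude that the soliton is pulled back. On crossing $p=v$ the trajectory enters the region
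\begin{equation}
\Omega:\qquad p>v,\qquad n\,(3\Delta^2+4z)>6\Delta^3,
\end{equation}
and it remains there at least until $p=p_*$. We show that it never leaves.

In $\Omega$ we have $6z\ge n(2\Delta-n)$, so that $\partial_\rho G\ge0$ by Eq.~(\ref{eq:dG}). The force has the sign of $\rho-\rho_+(p)$, where
\[
\rho_+^2=\Delta+\sqrt{\Delta^2+2z}.
\]
The curve $\rho=\rho_+$ lies in $\Omega$, and on it $G$ takes the value $G_+=\gamma\Delta/\rho_++(1-\gamma)\rho_+\ge0$. It follows that
\begin{equation}
\frac{d}{dt}\left[j-\int_v^pG_+\,dp'\right]=(G-G_+)f\ge0
\label{eq:Lyap}
\end{equation}
in $\Omega$. In particular, the bound (\ref{eq:jv}) on $j$ persists there. For $\Delta=0$ this settles the matter: $f>0$ on $p=v$, and $\dot\rho=j-p\rho$ keeps $\rho$ away from zero.

For $\Delta>0$ we use the scaling symmetry to set $\Delta=1$. Integrating Eq.~(\ref{eq:Lyap}) from the time when $p=p_*$ gives
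\[
j\ge\gamma J(p)+(1-\gamma)\left[\Sigma+\int_{p_*}^p\rho_+\,dp'\right],
\]
where
\begin{equation}
J(p)=\frac\Sigma3+\int_{p_*}^p\frac{dp'}{\rho_+}.
\end{equation}
The bracket is at least $J(p)$. For $p\ge p_*$ this follows from $\rho_+>1$. For $v\le p<p_*$ it follows from $\int_p^{p_*}\rho_+dp'\le\sqrt3\,(p_*-v)\le3/\sqrt2<2\Sigma/3$. Thus $j\ge J(p)$ until the trajectory leaves $\Omega$.

We need a simple test for $J(p)>Kp$. Let $0\le z\le3/2$ and $\beta\le K\le1.62$, with $\beta=1/\sqrt2$. Then $J(p)\ge\Sigma/3-\beta(p_*-p)$, and the Cauchy-Schwarz inequality gives
\[
[\beta p_*+(K-\beta)p]^2\le K^2v^2+P(K,z),
\]
where $P(K,z)=K[\frac32\beta+(K-\beta)z]$. Since $K^2<8/3$, Eq.~(\ref{eq:Sigma}) shows that
\begin{equation}
J(p)>Kp\quad\text{if}\quad P(K,z)<2.59 .
\label{eq:test}
\end{equation}

The trajectory cannot leave $\Omega$ through $p=v$ with $n>2$, because $f>0$ there. The rest of the boundary is the curve $n(1+4z/3)=2$, with $0<n\le2$. On it Eq.~(\ref{eq:f}) gives
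\begin{align}
&\frac{d}{dt}\ln\left[n\left(1+\tfrac43z\right)\right]=\frac2\rho\,(j-Kp),\nonumber\\
&K=\rho\left[\frac32-\frac n4+\frac{n^2(2-n)}{6}\right].
\end{align}
It suffices to show that $J(p)>Kp$ on this curve, since the flow then points strictly into $\Omega$.

Clearly $\rho\le K\le3\rho/2$. The derivative
$dK/d\rho=\frac32-\frac34n+\frac53n^2-\frac76n^3$
is positive for $n\le1$ and decreasing for $n\ge1$. It equals $3/16$ at $n=1.5$ and is negative at $n=1.6$. Hence
\[
K\le\tfrac{21}{16}\sqrt{1.5}+\tfrac3{16}\big(\sqrt{1.6}-\sqrt{1.5}\big)<1.62 .
\]

For $z\le3/2$ we have $K\ge\rho\ge\sqrt{2/3}>\beta$. The bound $K\le3\rho/2$ means $z\le27/(8K^2)-3/4$, so that
\[
P(K,z)\le\frac{27}{8}-\frac{3K^2}{4}+\beta\left(\frac{9K}{4}-\frac{27}{8K}\right).
\]
The right side increases with $K$ up to $K=1.62$, where it is less than $2.52$. So Eq.~(\ref{eq:test}) applies.

For $z\ge3/2$ we consider $D=J(p)-\frac32\rho p$ along the curve. At $z=3/2$ it is positive by Eq.~(\ref{eq:test}), as $P(\sqrt{3/2},3/2)=9/4$. Beyond this point $n\le2/3$ and $\rho_+^2\le1+4z/3=2/n$. Using $p^2\ge z$ we find
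\[
\frac{dD}{dp}\ge\frac1{\rho_+}-\frac34\rho^3\ge\left(\beta-\frac12\right)\rho>0 .
\]
Thus $J(p)>\frac32\rho p\ge Kp$ here as well. The trajectory stays in $\Omega$, and the soliton escapes with $p>v$.

\emph{Final state.} As $t\to+\infty$, both $f$ and $\dot\rho$ tend to zero. The limiting values therefore obey
\begin{equation}
z=\tfrac12n^2-\Delta n\ge0,\qquad j=p\rho .
\end{equation}
Equation~(\ref{eq:jv}) gives $n(v^2+n^2/2)\ge j^2>0.82\,v^3$. The left side equals $\frac{22}{27}v^3<0.82\,v^3$ at $n=2v/3$, so $n>2v/3$.

Now let $\Delta=1$ and suppose that $n\le5/2$. Then $n\ge2$ and $z\le5/8$, and
\[
P(\rho,z)\le P\big(\sqrt{5/2},\,5/8\big)<2.55 .
\]
Equation~(\ref{eq:test}) would give $j\ge J(p)>p\rho$, a contradiction. Hence $n>5\Delta/2$. Undoing the rescaling by $\sqrt\gamma$ yields Eq.~(\ref{eq:lower}).

\emph{Negative detuning.} We return to the variables of Eqs.~(\ref{eq:ode}) and take $\Delta<0$. Energy conservation gives
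\[
2\dot p=v^2-p^2+|\Delta|n+\tfrac12\gamma n^2\ge v^2-p^2 .
\]
By Eq.~(\ref{eq:incoming}), $\dot p>0$ at early times. So $p>-v$ throughout, and eventually $p>v/2$: the soliton is reflected. The same inequality shows that $Y=y^{-1/2}$ obeys $\ddot Y\ge v^2Y/4$. Comparison with a hyperbolic cosine centered at the minimum of $Y$ gives
\begin{equation}
\int_{-\infty}^ty\,dt'\le\frac4v\max_{t'\le t}y(t').
\label{eq:inty}
\end{equation}
In terms of $u$, energy conservation reads
\[
p^2+|\Delta|n+(1-\tfrac12\gamma)n^2=v^2-2\re(ub^*).
\]
Let $|\Delta|\ge v$. As long as $|u|\le v|\Delta|^{1/2}$, this implies $n\le9v^2/|\Delta|$ and $|p|\le2v$. The definition of $u$ then gives $y\le Cv|\Delta|^{1/2}$. From Eqs.~(\ref{eq:u}) and (\ref{eq:inty}),
\[
|u|\le\int_{-\infty}^tny\,dt'\le Cv^2|\Delta|^{-1/2},
\]
with a numerical constant $C$. For large $|\Delta|/v$ this improves the assumed bound on $u$, so it holds for all times. As $t\to+\infty$, $|u|^2$ tends to a value of at least $\Delta^2F$, which proves Eq.~(\ref{eq:upper}).

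\emph{Finite launch distance.} It remains to relate the scattering solution to the solution used in Sec.~\ref{sec:cc}. In the scaled variables the latter starts from $y=2ce^{-L}$, $p=-1$, $b=0$. While $p\le-1/2$, Eqs.~(\ref{eq:ode}) give $|b|\le2y$ and $|p+1|\le2y^2$. These bounds therefore hold until $y=1/4$, which happens at $\tau=L+O(1)$.

We measure time from this instant and let $L\to\infty$. Any limit of these solutions obeys the same bounds for all negative times. It thus lies on the unstable manifold and is the scattering solution. By continuous dependence, the convergence extends to any finite later time. We choose this time so late that $y$ is small and $p$ is close to $v_f>0$. Afterwards $y$ decays exponentially, and $|b|$ and $p$ change only by an amount of the order of this small value of $y$.

The scaled solutions are therefore bounded uniformly for large $L$, as was used in Sec.~\ref{sec:cc}. In addition, $y$, $n$ and $p$ approach the final values of the scattering solution as $L\to\infty$ and $\tau-L\to\infty$. This completes the proof of Eq.~(\ref{eq:main2}).

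\section{\label{sec:probe}Probing energy levels}

We first check the condition $\gamma\le1$, which for $\kappa=1$ means $\int\varphi^4dx\le1/2$. Let $V\le0$, and let $\varphi$ be the ground state, now taken positive. Then $\varphi(x)=\int e^{-|x-x'|}|V(x')|\varphi(x')\,dx'$, so that $|\varphi'|\le\varphi$. With $s(x)=\int_{-\infty}^x\varphi^2dx'$ this implies $\varphi^2\le2\min(s,1-s)$. Hence $\int\varphi^4dx=\int_0^1\varphi^2ds\le1/2$, with equality for the delta well.

For any level of a rectangular well of width $2a$, with wave number $k$ inside the well, direct integration gives
\begin{equation}
\int\varphi^4dx=\frac{3a+2+(1+k^2)^{-1}}{4(1+a)^2}.
\end{equation}
The quantization condition implies $ka\ge\arctan(1/k)\ge k/(1+k^2)$. The numerator is thus at most $4a+2$, and the integral is less than $1/2$.

Restoring $\kappa$, the small parameter is $v/\kappa$, and the bounds (\ref{eq:lower}) and (\ref{eq:upper}) read
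\begin{equation}
F>\max\left\{\frac{5(E_b-\mu_i)}{2\gamma\kappa},\ \frac{2v}{3\sqrt\gamma}\right\}
\end{equation}
for $\mu_i\le E_b$, and
\begin{equation}
F\le\frac{C_1\kappa^3v^4}{(\mu_i-E_b)^3}
\end{equation}
for $\mu_i-E_b\ge C_1\kappa v$. As $\mu_i$ is lowered through $E_b$, trapping sets in within a window whose width is of order $\kappa v$. This sets the resolution with which the level can be located. The trapped number in the window is proportional to $v$. A square-root onset with a fixed prefactor, like the fitting function of Ref.~\cite{EB}, would give $v^{1/2}$ and so cannot describe this limit.

Every level of a rectangular well produces such an onset, and near each one only the resonant level is populated to leading order. The method of Ref.~\cite{EB} is therefore not restricted to the least strongly bound state. To reach a deeper level one needs a slow soliton whose width matches the decay length of that level.

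Away from resonance a weaker statement holds for the delta well. Let $A_0>V_0$, so that $N_S=2(A_0-V_0)$, and let $v$ and $X_0$ be arbitrary. Take any sequence $t_k\to\infty$ along which $\psi(t_k)$ converges weakly in $H^1$. The limit is the part of the condensate that stays at the well, and we call its atom number $N_\infty$.

The least energy of $N$ atoms is that of the stationary state, $-[(N+2V_0)^3-8V_0^3]/24$, and it is $-N^3/24$ without the well \cite{GHW}. By the Brezis-Lieb lemma \cite{BL}, energy and atom number split additively between the weak limit and the remainder. The remainder tends to zero at $x=0$ and so does not feel the well. The initial energy is at most $-A_0^3/3+A_0v^2$. Hence
\[
(N_\infty+2V_0)^3-8V_0^3+(2A_0-N_\infty)^3\ge8A_0^3-24A_0v^2,
\]
which simplifies to
\begin{equation}
N_\infty(N_S-N_\infty)\le\frac{4A_0v^2}{A_0+V_0}.
\label{eq:gap}
\end{equation}
A slow soliton therefore leaves either $O(v^2)$ atoms in the well or at least $N_S-O(v^2)$. This is the counterpart, for the full equation, of the two levels of trapping seen in the model of Ref.~\cite{GHW}. It shows that $N_S$ is a lower limit for appreciable trapping at any detuning. Unlike Eq.~(\ref{eq:lower}), it does not decide which of the two alternatives occurs.

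\section{\label{sec:concl}Conclusions}

We have derived resonant trapping from the GP equation for a slow soliton near resonance with a bound state. The soliton is reflected, radiation is negligible, and the trapped atom number follows a scaling law with one shape parameter. For the delta well it exceeds the stationary value by more than a quarter. The same proof covers the ground state of any attractive well of the type considered here and all levels of a rectangular well.

The result is asymptotic. Its constant $c_0$ is not explicit, and it follows the solution for times up to order $v^{-1}\ln(1/v)$. This covers the whole collision but not the limit $t\to\infty$ at fixed $v$. We have bounded the function $F$ without finding it in closed form, and we do not claim that the bounds are sharp. The factor $5/4$ in Eq.~(\ref{eq:excess}) belongs to the threshold region. It cannot persist at all detunings, because $N_L/N_S\le A_0/(A_0-V_0)$, and so it does not conflict with the 20\% found at finite detuning in Ref.~\cite{EB}. Far from resonance the soliton enters the well, and a proof that trapping occurs there remains open.

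\begin{thebibliography}{99}

\bibitem{GHW} R. H. Goodman, P. J. Holmes, and M. I. Weinstein, Physica D \textbf{192}, 215 (2004).

\bibitem{FPM} K. Forinash, M. Peyrard, and B. Malomed, Phys. Rev. E \textbf{49}, 3400 (1994).

\bibitem{EB} T. Ernst and J. Brand, Phys. Rev. A \textbf{81}, 033614 (2010).

\bibitem{LB} C. Lee and J. Brand, Europhys. Lett. \textbf{73}, 321 (2006).

\bibitem{AA} L. Al Sakkaf and U. Al Khawaja, arXiv:2201.02678.

\bibitem{Marchant} A. L. Marchant \emph{et al.}, Phys. Rev. A \textbf{93}, 021604(R) (2016).

\bibitem{HMZ} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. \textbf{274}, 187 (2007).

\bibitem{DH} K. Datchev and J. Holmer, Commun. Partial Differ. Equ. \textbf{34}, 1074 (2009).

\bibitem{HM} C. C. Hogan and J. Murphy, arXiv:2310.06769.

\bibitem{HZ} J. Holmer and M. Zworski, J. Mod. Dyn. \textbf{1}, 689 (2007).

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. \textbf{250}, 613 (2004).

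\bibitem{CN} M. Caliaro and D. Noja, arXiv:2603.09775.

\bibitem{GGS} O. M. L. Gomide, M. Guardia, and T. M. Seara, arXiv:1811.03699.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).

\bibitem{Weinstein} M. I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).

\bibitem{HL} J. Holmer and Q. Lin, J. Hyperbolic Differ. Equ. \textbf{9}, 511 (2012).

\bibitem{DP} P. Deift and J. Park, Int. Math. Res. Not. \textbf{2011}, 5505 (2011).

\bibitem{BL} H. Brezis and E. Lieb, Proc. Am. Math. Soc. \textbf{88}, 486 (1983).

\end{thebibliography}

\end{document}
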